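\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\renewcommand{\L}{\mathrm{L}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Reg}{\operatorname{MR}}

\title[Maximal regularity from Jensen's inequality]{Quantitative maximal $\L^p$-regularity from Jensen's inequality}
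\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the universal maximal $\L^p$-regularity estimate of Egert, Giesselmann and Hoffmann for real, symmetric contraction semigroups, and we lower the constant. If $-A$ is the generator and $u'+Au=f$ with $u(0)=0$, then the space-time norms satisfy
\begin{align*}
    \|Au\|_p \leq 2^{-1/p^*} p^* \, \|f\|_p, \qquad p^* = \max\bigl(p, \tfrac{p}{p-1}\bigr).
\end{align*}
The argument rests on Jensen's inequality and one explicit function of two real variables. It applies directly to unbounded generators and to semigroups that are not positive.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Throughout, $\L^p$ is the complex Lebesgue space over a $\sigma$-finite measure space $(\Omega,\mu)$. A \emph{real, symmetric contraction semigroup} is a $C_0$-semigroup $(T_t)_{t \geq 0}$ of self-adjoint operators on $\L^2$ that map real-valued functions to real-valued functions and satisfy
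\begin{align}
\label{eq:contraction}
    \|T_t f\|_p \leq \|f\|_p, \qquad f \in \L^2 \cap \L^p, \quad t \geq 0, \quad 1 \leq p \leq \infty.
\end{align}
It induces a $C_0$-semigroup on each $\L^p$ with $1<p<\infty$, and $-A$ stands for the generator on any of these spaces. The Cauchy problem $u'+Au=f$, $u(0)=0$, has the mild solution
\begin{align*}
    u(t) = \int_0^t T_{t-s} f(s) \dd s.
\end{align*}
Let $\Reg_p(A)$ be the least $C$ with the following property: whenever $f \in \L^p((0,\infty);\L^p)$, we have $u(t) \in \dom(A)$ for almost all $t$ and
\begin{align}
\label{eq:MR}
    \|Au\|_{\L^p((0,\infty);\L^p)} \leq C \|f\|_{\L^p((0,\infty);\L^p)}.
\end{align}
This constant is finite by a theorem of Lamberton~\cite{Lamberton}. Recently, Egert, Giesselmann and Hoffmann~\cite{EGH} established the explicit bound
\begin{align}
\label{eq:EGH}
    \Reg_p(A) \leq p^* + \frac{p^*}{2(p^*-1)}, \qquad p^* \coloneqq \max\Bigl(p, \frac{p}{p-1}\Bigr).
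\end{align}
The order of growth is the right one, because Hyt\"onen has shown that $\Reg_p(A) \geq (p^*-1)/2$ for the Poisson semigroup on the line; see the account in \cite[Section~1.1]{EGH}.

\subsection{Main result}

The purpose of this note is to give a simpler proof of \eqref{eq:EGH}. It comes with a smaller constant.

\begin{thm}
\label{thm:main}
If $-A$ is the generator of a real, symmetric contraction semigroup on a $\sigma$-finite measure space, then for all $1<p<\infty$,
\begin{align*}
    \Reg_p(A) \leq 2^{-1/p^*} p^* \leq p^* - \frac12.
\end{align*}
\end{thm}

The second inequality is just the convexity estimate $2^{-t} \leq 1-t/2$ on $[0,1]$. The constant is not optimal: for $p=2$ it equals $\sqrt{2}$, whereas Plancherel's theorem gives $1$. We do not treat non-symmetric semigroups, for which \cite{EGH} has separate results.

\subsection{Proof strategy}

From \cite[Section~6]{EGH} we take the idea of reducing \eqref{eq:MR} for $p \geq 2$ to a bound for the form
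\begin{align}
\label{eq:H}
    H_S(v,h) \coloneqq \int_0^S \bigl\langle |T_s v|^{p-2} T_s v, \, T_s A h \bigr\rangle \dd s.
\end{align}
That paper works with $S=\infty$ and a Lyapunov functional, after approximating $A$ by bounded generators of exponentially stable semigroups. We keep $S$ finite. The reduction then follows from the fundamental theorem of calculus, and $A$ need not be approximated; see Section~\ref{sec:reduction}.

The main difference lies in the estimate of the form. In \cite[Sections~4 and~8]{EGH}, the semigroup is first embedded into a positive one by means of the modulus semigroup. A parabolic subsolution is then compared with the solution of a backward equation, using Kato's inequality and regularized concave test functions. We replace these steps by one explicit function $B \colon \R^2 \to [0,\infty)$. Jensen's inequality shows that when we pass from $(v,h)$ to $(T_\eps v, T_\eps h)$, the integral $\int_\Omega B(v,h) \dd \mu$ drops by at least $\langle |v|^{p-2}v, h-T_{2\eps}h \rangle$; see Section~\ref{sec:Jensen}. These terms add up to a Riemann sum for $2H_S(v,h)$, which finishes the proof in Section~\ref{sec:proof}.

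Several ingredients have precedents. Monotonicity of a Bellman function along a symmetric contraction semigroup is the method of Carbonaro and Dragi\v{c}evi\'c~\cite{CD}. Our function is modeled on Burkholder's function for Doob's maximal inequality~\cite{Burkholder}, see also \cite{ABPST}; the parameter $a$ in Definition~\ref{def:B} takes the place of the running maximum. Splitting $|x|^{p-2}x$ into two convex pieces is also the starting point of the subsolution lemma in \cite[Section~8]{EGH}. Finally, handling non-positive contractions through simple functions is a known device; see, for instance, \cite{HKV}. None of the results of these papers is used below.

\section{Notation and background}

From now on we fix $p \geq 2$ and its conjugate exponent $q = p/(p-1)$. We write
\begin{align*}
    \langle g,h \rangle \coloneqq \int_\Omega gh \dd \mu, \qquad x_+ \coloneqq \max(x,0), \qquad \phi(x) \coloneqq |x|^{p-2}x = x_+^{p-1} - (-x)_+^{p-1}
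\end{align*}
for functions $g,h$ and real numbers $x$. The space $\dom(A)$ carries the graph norm. Since the semigroup is real and self-adjoint on $\L^2$, density gives $\langle T_t g, h \rangle = \langle g, T_t h \rangle$ for $g \in \L^q$ and $h \in \L^p$.

We need two standard consequences of dominated convergence, both for real-valued functions. First, $v \mapsto \phi(v)$ is continuous from $\L^p$ to $\L^q$, and $p\phi(v)$ is the derivative of $v \mapsto \|v\|_p^p$. Second, $(v,h) \mapsto \int_\Omega F(v,h) \dd \mu$ is continuous on $\L^p \times \L^p$ if $F$ is continuous and $|F(x,y)| \leq C(|x|^p+|y|^p)$.

\section{Reduction to a bound for the form}
\label{sec:reduction}

If $f \in \Cont([0,\tau];\dom(A))$, then the mild solution takes its values in $\dom(A)$, and $Au$ is the continuous function
\begin{align*}
    Mf(t) \coloneqq \int_0^t T_{t-s} Af(s) \dd s, \qquad 0 \leq t \leq \tau.
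\end{align*}
The following routine lemma lets us work with such $f$ only.

\begin{lem}
\label{lem:routine}
Suppose that $\|Mf\|_{\L^p((0,\tau);\L^p)} \leq C \|f\|_{\L^p((0,\tau);\L^p)}$ for all $\tau>0$ and all real-valued $f \in \Cont([0,\tau];\dom(A))$. Then $\Reg_p(A) \leq C$ and $\Reg_q(A) \leq C$.
\end{lem}

\begin{proof}
For complex-valued $f$, apply the hypothesis to $\Re(\e^{\ii\theta}f)$ and integrate $p$-th powers over $\theta \in (0,2\pi)$. As $M$ is real and $\int_0^{2\pi} |\Re(\e^{\ii\theta}z)|^p \dd \theta$ is a fixed multiple of $|z|^p$, the estimate holds for $f$. Next, if $g$ is continuous with values in the $\L^q$-domain of $A$, then symmetry and Fubini's theorem give
\begin{align*}
    \int_0^\tau \langle Mg(t), f(\tau-t) \rangle \dd t = \int_0^\tau \langle g(\tau-t), Mf(t) \rangle \dd t.
\end{align*}
The admissible $f$ are dense in $\L^p((0,\tau);\L^p)$, so the estimate also holds with $q$ in place of $p$. Finally, for either exponent, approximate a general $f$ on $(0,\tau)$ by continuous $\dom(A)$-valued functions $f_k$. The mild solutions $u_k$ converge uniformly to $u$, and $(Au_k)$ is a Cauchy sequence in the space-time norm. Since $A$ is closed, $u(t) \in \dom(A)$ for almost all $t$ and $Au_k \to Au$. Letting $\tau \to \infty$ gives \eqref{eq:MR}.
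\end{proof}

\begin{prop}
\label{prop:reduction}
Suppose that the form \eqref{eq:H} satisfies
\begin{align}
\label{eq:kappa}
    H_S(v,h) \leq \kappa \|v\|_p^{p-1} \|h\|_p
\end{align}
for some $\kappa \geq 0$, all $S>0$ and all real-valued $v \in \L^p$, $h \in \dom(A)$. Then $\Reg_p(A)$ and $\Reg_q(A)$ are at most $p\kappa$.
\end{prop}

\begin{proof}
Let $f$ be as in Lemma~\ref{lem:routine} and put $w \coloneqq Mf$. For fixed $r \in (0,\tau]$, the path
\begin{align*}
    t \mapsto T_{r-t} w(t) = \int_0^t T_{r-s} Af(s) \dd s, \qquad 0 \leq t \leq r,
\end{align*}
is continuously differentiable in $\L^p$ and runs from $0$ to $w(r)$. Hence,
\begin{align*}
    \|w(r)\|_p^p = p \int_0^r \bigl\langle \phi(T_{r-t} w(t)), T_{r-t} Af(t) \bigr\rangle \dd t.
\end{align*}
The integrand is continuous in $(r,t)$. We integrate over $r$, change the order of integration and substitute $s=r-t$ to arrive at
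\begin{align*}
    \int_0^\tau \|w(r)\|_p^p \dd r = p \int_0^\tau H_{\tau-t}(w(t),f(t)) \dd t \leq p\kappa \int_0^\tau \|w(t)\|_p^{p-1} \|f(t)\|_p \dd t.
\end{align*}
The left-hand side is finite, so H\"older's inequality yields the hypothesis of Lemma~\ref{lem:routine} with $C=p\kappa$.
\end{proof}

\section{Two inequalities of Jensen type}
\label{sec:Jensen}

Let $\ell_a(y) \coloneqq \frac1p |a|^p + \phi(a)(y-a)$ be the tangent to $y \mapsto \frac1p|y|^p$ at $a \in \R$. We recall the classical estimate
\begin{align}
\label{eq:tangent}
    \ell_a(y) \leq \frac1p |y|^p - \frac{2^{2-p}}{p} |y-a|^p, \qquad a,y \in \R.
\end{align}
To see this, we may assume $y \geq a$ by symmetry. Among intervals of a given length, the integral of $|s|^{p-2}$ is smallest on the one centered at $0$. Thus $\phi(r)-\phi(a) \geq 2^{2-p}(r-a)^{p-1}$ for $r \geq a$, and integration over $r \in [a,y]$ gives \eqref{eq:tangent}.

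\begin{defn}
\label{def:B}
For $x,y \in \R$ let
\begin{align*}
    b(x,y) \coloneqq \max_{a \in \R} \Bigl( (y-a) \, x_+^{p-1} + \ell_a(y) \Bigr), \qquad B(x,y) \coloneqq b(x,y) + b(-x,-y).
\end{align*}
\end{defn}

By \eqref{eq:tangent}, the expression in parentheses tends to $-\infty$ as $|a| \to \infty$, locally uniformly in $(x,y)$. So the maximum exists and $b$ is continuous. The key observation is that
\begin{align}
\label{eq:maximizer}
    \text{the maximum is attained at some } a \leq y.
\end{align}
Indeed, $a=y$ gives the value $\frac1p|y|^p$, and every $a>y$ gives less.

\begin{lem}
\label{lem:B}
The function $B$ has the following properties.
\begin{enumerate}[(a)]
    \item\label{item:size} For all $x,y \in \R$,
    \begin{align*}
        \max\{0, \phi(x)y\} \leq B(x,y) \leq \frac{2^{2-q}}{q} |x|^p + \frac2p |y|^p.
    \end{align*}
    \item\label{item:Jensen} If $X,Y$ are real random variables with finitely many values, then
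    \begin{align*}
        B(\E X, \E Y) - \E[\phi(X)] \, \E[Y] \leq \E \bigl[ B(X,Y) - \phi(X)Y \bigr].
    \end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
The choices $a=y$ and $a=0$ show that $b(x,y) \geq 0$ and $b(x,y) \geq x_+^{p-1}y$. Young's inequality in the form
\begin{align*}
    (y-a) \, x_+^{p-1} \leq \frac{2^{2-p}}{p}|y-a|^p + \frac{2^{2-q}}{q} x_+^p,
\end{align*}
together with \eqref{eq:tangent}, gives $b(x,y) \leq \frac{2^{2-q}}{q} x_+^p + \frac1p|y|^p$. Adding these bounds at $(x,y)$ and $(-x,-y)$ proves \ref{item:size}.

For \ref{item:Jensen}, put $x \coloneqq \E X$ and $y \coloneqq \E Y$, and choose $a \leq y$ as in \eqref{eq:maximizer}. The same $a$ is a competitor in the definition of $b(X,Y)$, so that
\begin{align*}
    b(X,Y) - (Y-y) X_+^{p-1} \geq (y-a) X_+^{p-1} + \ell_a(Y).
\end{align*}
Since $y-a \geq 0$ and $p \geq 2$, the right-hand side is a convex function of $(X,Y)$. Its value at $(x,y)$ is $b(x,y)$. By Jensen's inequality,
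\begin{align*}
    \E \bigl[ b(X,Y) - (Y-y) X_+^{p-1} \bigr] \geq b(x,y).
\end{align*}
We add the same estimate for $(-X,-Y)$ and obtain $\E[B(X,Y) - (Y-y)\phi(X)] \geq B(x,y)$, which is \ref{item:Jensen}.
\end{proof}

Now we let the semigroup play the role of the expectation. For real-valued $v,h \in \L^p$ we set $\B(v,h) \coloneqq \int_\Omega B(v,h) \dd \mu$.

\begin{lem}
\label{lem:step}
For all $\eps>0$ and all real-valued $v,h \in \L^p$,
\begin{align*}
    \langle \phi(v), h - T_{2\eps}h \rangle \leq \B(v,h) - \B(T_\eps v, T_\eps h).
\end{align*}
\end{lem}

\begin{proof}
Both sides are continuous in $(v,h)$. Hence, we may assume that $v = \sum_i x_i \one_{E_i}$ and $h = \sum_i y_i \one_{E_i}$ with finitely many disjoint sets $E_i$ of finite measure. The functions $k_i \coloneqq T_\eps \one_{E_i}$ are real-valued. By \eqref{eq:contraction} we have $\|k_i\|_1 \leq \mu(E_i)$ and $\|\sum_i \pm k_i\|_\infty \leq 1$ for each of the finitely many choices of signs. The latter means that $\sum_i |k_i| \leq 1$ almost everywhere.

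At a point of $\Omega$ where this holds, let $(X,Y)$ take the value $\sgn(k_i)(x_i,y_i)$ with probability $|k_i|$, and the value $(0,0)$ with the remaining probability. Since $\phi$ is odd, the expectations of $X$, $Y$ and $\phi(X)$ are the values of $T_\eps v$, $T_\eps h$ and $T_\eps(\phi(v))$ at that point. The function $B(x,y)-\phi(x)y$ is even and vanishes at the origin, so Lemma~\ref{lem:B}~\ref{item:Jensen} reads
\begin{align*}
    B(T_\eps v, T_\eps h) - T_\eps(\phi(v)) \, T_\eps h \leq \sum_i |k_i| \bigl( B(x_i,y_i) - \phi(x_i)y_i \bigr).
\end{align*}
The terms in parentheses on the right are non-negative by Lemma~\ref{lem:B}~\ref{item:size}. Integrating over $\Omega$ and using $\|k_i\|_1 \leq \mu(E_i)$, we get
\begin{align*}
    \B(T_\eps v, T_\eps h) - \langle T_\eps(\phi(v)), T_\eps h \rangle \leq \B(v,h) - \langle \phi(v), h \rangle.
\end{align*}
By symmetry, the pairing on the left equals $\langle \phi(v), T_{2\eps} h \rangle$.
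\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Since $p^* = q^* = p$, Proposition~\ref{prop:reduction} reduces the theorem for both exponents $p$ and $q$ to \eqref{eq:kappa} with $\kappa = 2^{-1/p}$.

Let $S>0$, and let $v \in \L^p$ and $h \in \dom(A)$ be real-valued. Given an integer $N \geq 1$, put $\eps \coloneqq S/N$ and apply Lemma~\ref{lem:step} to the pairs $(T_{j\eps}v, T_{j\eps}h)$ for $0 \leq j < N$. The right-hand sides telescope, and $B \geq 0$, so that
\begin{align*}
    \eps \sum_{j=0}^{N-1} \Bigl\langle \phi(T_{j\eps}v), \, T_{j\eps} \frac{h-T_{2\eps}h}{\eps} \Bigr\rangle \leq \B(v,h).
\end{align*}
Replacing the difference quotient by $2Ah$ changes the left-hand side by at most
\begin{align*}
    S \|v\|_p^{p-1} \bigl\| \eps^{-1}(h-T_{2\eps}h) - 2Ah \bigr\|_p,
\end{align*}
which tends to $0$ as $N \to \infty$. What remains is a Riemann sum for the integral $2H_S(v,h)$, whose integrand is continuous. In the limit, Lemma~\ref{lem:B}~\ref{item:size} gives
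\begin{align*}
    H_S(v,h) \leq \frac12 \B(v,h) \leq \frac{2^{1-q}}{q} \|v\|_p^p + \frac1p \|h\|_p^p.
\end{align*}
Both sides of \eqref{eq:kappa} are positively homogeneous of degree $p-1$ in $v$ and of degree $1$ in $h$. We may therefore assume that $\|v\|_p^p = 2^{q-1}$ and $\|h\|_p = 1$. Then $\|v\|_p^{p-1} = 2^{1/p}$ and
\begin{align*}
    H_S(v,h) \leq \frac1q + \frac1p = 1 = 2^{-1/p} \|v\|_p^{p-1} \|h\|_p,
\end{align*}
as required. \qed

\end{document}
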